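\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\def\id{{\rm id}}
\def\CC{{\mathcal C}}
\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\DD{{\mathcal D}}
\def\eps{\varepsilon}

\title{Ehresmann's fibration theorem without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the fibration theorem of Ehresmann, Earle--Eells and Rabier for maps between Banach manifolds does not need the kernels of the derivative to be complemented. This holds for all kernels of density less than $\aleph_\omega$ in arbitrary Banach spaces, and for all kernels in weakly Lindel\"of determined spaces. For such infinite dimensional kernels, Hadamard's integral condition makes a $C^1$ map linear after a global homeomorphism of its domain.
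\end{abstract}

\section{Introduction}

This paper studies how the solution set of an equation $F(x)=y$ changes with $y$, when $F$ is a map between Banach manifolds whose derivative is everywhere onto.

In finite dimensions, Ehresmann's theorem says that a proper submersion is a fiber bundle. Earle and Eells \cite{EE} extended it to Finsler manifolds, and Rabier \cite{R} replaced properness by a condition of Palais--Smale type; see the survey \cite{Gu}. These theorems integrate a connection, so they need the kernels of the derivative to be complemented. Rabier also requires uniformly bounded projections. Outside Hilbert spaces this is a real restriction.

Much less is known without complements. The theorems of Lyusternik and Graves show that $F$ is open and identify the tangent spaces of its level sets (see \cite{I}). An and Neeb \cite{AN} obtain a manifold structure on a level set, assuming that differentiable parametrizations exist. On the other hand, a \emph{linear} surjection is always a trivial topological bundle, by the Bartle--Graves theorem. This raises the problem of whether the splitting is needed in the nonlinear case.

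Here it is shown that it is not, whenever the kernels have density less than $\aleph_\omega$ or the model space is weakly Lindel\"of determined. This covers all separable and all reflexive spaces, and all separable kernels. If $2^{\aleph_0}<\aleph_\omega$, it also covers every space of cardinality continuum, such as $L^\infty$ and the H\"older spaces. The proofs use no set-theoretic assumption. Kernels of density at least $\aleph_\omega$ in arbitrary spaces are not settled in general.

The trivializations are built from homotopy equivalences, by methods of infinite dimensional topology. In general they cannot be Lipschitz.

\section{Notation, definitions and main results}

Banach spaces are real, $I=[0,1]$, and $\dens$ is the least cardinality of a dense subset. For a bounded operator $A:X\to Y$, let $\sur(A)$ be the supremum of the radii of the balls around $0$ contained in the image of the unit ball. A $C^1$ map is called regular if its derivative is onto at every point.

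A Banach space is weakly Lindel\"of determined (WLD) if it has a linearly dense subset on which each continuous functional has countable support. Separable, reflexive and weakly compactly generated spaces are WLD, and so are closed subspaces of WLD spaces \cite[Chapter 5]{HMVZ}.

\begin{definition}\label{def.adm}
A closed infinite dimensional subspace $K$ of a Banach space $X$ is admissible if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\dens K<\aleph_\omega$;
\item[(b)] $X$ is WLD;
\item[(c)] $K$ contains an isomorphic copy of $\ell^1(\dens K)$.
\end{enumerate}
A regular map $F$ has admissible kernels if every $\ker DF(x)$ is admissible in the tangent space at $x$.
\end{definition}

Finsler manifolds are understood in the sense of Palais, as in \cite{R}, from which the next definition is taken.

\begin{definition}
A $C^1$ map $F:M\to N$ between Finsler manifolds is a strong submersion if there is no sequence $(x_k)$ such that $F(x_k)$ converges in $N$ and $\sur(DF(x_k))\to0$.
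\end{definition}

\begin{theorem}\label{thm.ehr}
Let $M$ and $N$ be connected $C^2$ Finsler manifolds, with $M$ complete. Every strong submersion $F:M\to N$ with admissible kernels is a locally trivial topological fiber bundle.
\end{theorem}

Rabier's theorem \cite[Theorem 4.1]{R} gives this conclusion for strong submersions that have a locally Lipschitz derivative and whose kernels are the ranges of uniformly bounded projections. If one kernel is finite dimensional, then all of them have the same dimension, by the stability of the Fredholm index, and such projections exist. Therefore:

\begin{corollary}
If the model space of $M$ is WLD or has density less than $\aleph_\omega$, then Rabier's theorem holds with no hypothesis on the kernels.
\end{corollary}

Between Banach spaces the bundle can be identified. The next result is a version of the Hadamard--L\'evy theorem for submersions.

\begin{theorem}\label{thm.had}
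Let $F:X\to Y$ be a regular map between Banach spaces, with admissible kernels, such that
$$\int_0^\infty \inf_{|x|\le s}\sur(DF(x))\,ds=\infty .$$
Then there is a homeomorphism $h$ of $X$ such that $F\circ h=DF(0)$.
\end{theorem}

Without any metric hypothesis, the only obstruction to local triviality is homotopical.

\begin{theorem}\label{thm.fib}
A regular map with admissible kernels between connected metrizable $C^1$ Banach manifolds is a locally trivial fiber bundle if and only if it is a Hurewicz fibration.
\end{theorem}

The proof uses a local linearization. Recall that $F$ is strictly differentiable at $0$, with derivative $A$, if the Lipschitz constant of $F-A$ on the ball of radius $t$ tends to zero with $t$.

\begin{theorem}\label{thm.loc}
Let $F$ be strictly differentiable at $0$, with $F(0)=0$ and with surjective derivative $A:X\to Y$. If $\ker A$ is admissible, then there is a homeomorphism $h$ between neighborhoods of $0$ such that
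$$F\circ h=A,\qquad h(x)=x+o(|x|).$$
In particular, the fibers in theorems \ref{thm.ehr}, \ref{thm.had} and \ref{thm.fib} are topological manifolds modelled on the kernels.
\end{theorem}

All these results rest on one topological theorem. To state it, fix a metrizable space $B$ and an infinite cardinal $\kappa$. A space over $B$ is a topological space with a continuous projection to $B$. Maps and homotopies between such spaces are continuous and commute with the projections. All pseudometrics are continuous. The distance between two maps is the supremum distance, and $f^*\rho(x,x')=\rho(f(x),f(x'))$. A family of sets is discrete if each point has a neighborhood that meets at most one member.

\begin{definition}
The class $\CC$ consists of the completely metrizable spaces $E$ over $B$ whose fibers have density at most $\kappa$ and which have the following extension property: every map into $E$ from a closed subset of a metrizable space over $B$ extends to a neighborhood of that subset.

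A space over $B$ is roomy if each point has a neighborhood all of whose open subsets $W$ satisfy:
\begin{enumerate}
\item[(D)] for every open cover $\UU$ of $W$ there are maps $f_\alpha:W\to W$, $\alpha<\kappa$, that are $\UU$-close to the identity and whose images form a discrete family in $W$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\rho$ be a pseudometric on $T$. A map $f:S\to T$ is an equivalence of size $c$ for $\rho$ if there are a map $g:T\to S$ and homotopies $fg\simeq\id$ and $gf\simeq \id$ such that the tracks of the first, and the images under $f$ of the tracks of the second, have $\rho$-diameter at most $c$.
\end{definition}

\begin{theorem}\label{thm.top}
There is an absolute constant $C_0$ with the following property. Let $E,E'\in\CC$ be roomy, and let $f:E\to E'$ be an equivalence of size $1$ for a pseudometric $d$. Then there is a homeomorphism $h:E\to E'$ over $B$ with $d(h,f)\le C_0$.
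\end{theorem}

In particular, taking $d=0$, roomy members of $\CC$ that are fiber homotopy equivalent are homeomorphic over $B$.

When $B$ is a point, theorem \ref{thm.top} combines Toru\'nczyk's characterization of Hilbert manifolds \cite{T} (see also \cite{DLM}) with the $\alpha$-approximation theorem, which goes back to Ferry \cite{F}. Condition (D) is a fibered form of Toru\'nczyk's discrete approximation property. Fibered theorems with separable fibers were developed by Chapman and Wong \cite{CW} and by Toru\'nczyk and West \cite{TW}; see also \cite{Ch}. Since both the base and the fibers may be nonseparable here, a complete proof is given in section \ref{sec.top}.

\section{Examples}

\paragraph{1- Perturbations of a surjection.}
Let $A:X\to Y$ be onto with infinite dimensional kernel, where $X$ is WLD or $\dens\ker A<\aleph_\omega$. Let $\varphi$ be $C^1$ with $\sup|D\varphi|<\sur(A)$. The operators $A+tD\varphi(x)$, $t\in I$, are uniformly onto, and their kernels are infinite dimensional and have the same density (see section \ref{sec.fib}). By theorem \ref{thm.had}, $(A+\varphi)\circ h=A$ for some homeomorphism $h$. This applies to the quotient map $\ell^\infty\to\ell^\infty/c_0$, for which $\varphi=-A$ shows that the strict inequality is needed.

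\paragraph{2- A quadratic map with no Lipschitz linearization.}
Let $Q:\ell^1\to\ell^2$ be onto. It has no Lipschitz section on any open set. Indeed, such a section would be G\^ateaux differentiable somewhere \cite[Theorem 6.42]{BL}, and $\ell^2$ would embed in $\ell^1$. On $\ell^1\oplus\ell^2\oplus\mathbb R$ put
$$F(e,u,t)=Qe-tu .$$
Since $\sur(DF)\ge\sur(Q)$, theorem \ref{thm.had} gives $h$ with $F(h(e,u,t))=Qe$. Now $F$ has an affine section through each point with $t\ne0$. Hence $h^{-1}$ cannot be Lipschitz on any open set.

\paragraph{3- Bounded solutions of a forced difference equation.}
Let $T$ be an invertible operator on a separable Banach space $H$, with the shadowing property and with a nonzero bounded orbit. Shadowing is equivalent to the surjectivity of $(Ax)_n=x_{n+1}-Tx_n$ on $\ell^\infty(\mathbb Z,H)$ \cite[Proposition 2]{CGP}.

The kernel of $A$ satisfies (c). Indeed, cut the bounded orbit off slowly and take bounded combinations of disjointly supported translates. This gives an isometric copy of $\ell^\infty$, hence of $\ell^1(2^{\aleph_0})$, on which $A$ is as small as desired. A small perturbation moves each basis vector of the latter into $\ker A$.

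So theorem \ref{thm.had} applies to the equation $x_{n+1}=Tx_n+\varphi(x_n)+y_n$ when $D\varphi$ is small and uniformly continuous. In the supremum norm, its bounded solutions form a trivial bundle over the bounded forcings $y$. The fiber is the space of bounded orbits of $T$.

\section{Room in the fibers of an almost linear map}

In this section $A:X\to Y$ is onto, $K=\ker A$ is infinite dimensional, $\kappa=\dens K$ and $a>1/\sur(A)$. Also $F=A+\varphi$ with $\Lip\varphi\le\delta$, and $X$ is regarded as a space over $Y$ by means of $F$. The goal is to show that it is roomy when $K$ is admissible and $\delta$ is small.

The first lemma is the Lyusternik--Graves iteration, carried out continuously.

\begin{lemma}\label{lem.graves}
If $a\delta\le1/8$, then:
\begin{enumerate}
\item there is a continuous $r:X\times Y\to X$ with $F(r(x,y))=y$ and $|r(x,y)-x|\le2a|y-F(x)|$;
\item $\dist(x-x',K)\le a|F(x)-F(x')|+a\delta|x-x'|$ for all $x,x'$;
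\item the fibers of $F$ have density at most $\kappa$, and every open subset of $X$ belongs to $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Bartle--Graves theorem \cite[Proposition 7.2]{Mi}, $A$ has a continuous right inverse $s$ with $|s(y)|\le a|y|$. Put $x_0=x$ and $x_{k+1}=x_k+s(y-F(x_k))$. Then $|y-F(x_{k+1})|\le a\delta|y-F(x_k)|$, so $x_k$ converges locally uniformly to the required $r(x,y)$.

The second item follows from $\dist(v,K)\le a|Av|$. It shows that a ball of radius $t$ in a fiber lies within $t/8$ of a translate of $K$. So this ball is covered by $\kappa$ sets of diameter at most $t/2$, and iteration gives the bound on the density.

To extend a map over $Y$, extend it as a map into $X$ by Dugundji's theorem and correct it with $r$. For an open subset of $X$, restrict the extension to a neighborhood.
\end{proof}

The next lemma explains the role of $\aleph_\omega$. It is a geometric form of the bound of Goblot and Mitchell on the cohomological dimension of $\omega_n$ (see \cite{Mit}).

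\begin{lemma}\label{lem.order}
Let $(U_\gamma)_{\gamma<\omega_n}$ be an increasing open cover of a metrizable space $W$. There is a locally finite partition of unity $(\psi_\gamma)$ such that $\psi_\gamma$ vanishes outside $U_\gamma$ and at most $n+2$ of the $\psi_\gamma$ are nonzero at any point.
\end{lemma}

\begin{proof}
First we construct a CW complex $\Lambda$ of dimension at most $n+1$, with decreasing contractible subcomplexes $\Lambda_\gamma$, $\gamma<\omega_n$, whose intersection is empty. For $n=0$ take $\Lambda_j=[j,\infty)$.

For $n>0$, we build by recursion on $\xi<\omega_n$ increasing complexes $\Lambda^\xi$, with decreasing contractible subcomplexes $\Lambda^\xi_\gamma$ for $\gamma\le\xi$. Start from a point. At a stage $\xi>0$, denote by $\Lambda^{<\xi}$ and $\Lambda^{<\xi}_\gamma$ the unions of the earlier complexes. The latter are contractible for $\gamma<\xi$.

There is a complex $\Gamma$ of dimension at most $n$, with decreasing contractible subcomplexes $\Gamma_\gamma$, $\gamma<\xi$, and a cellular map $\Gamma\to\Lambda^{<\xi}$ that sends $\Gamma_\gamma$ into $\Lambda^{<\xi}_\gamma$. If $\xi$ is a successor, take a point. If $\xi$ is a limit, its cofinality is some $\omega_k$ with $k<n$. In this case reindex the complex given by induction on $n$, and define the map cell by cell using contractibility. This is possible because each cell lies in $\Gamma_\gamma$ only for a bounded set of $\gamma<\xi$.

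Let $\Lambda^\xi$ be the mapping cone of this map. For $\gamma<\xi$ let $\Lambda^\xi_\gamma$ be the mapping cone of $\Gamma_\gamma\to\Lambda^{<\xi}_\gamma$, and let $\Lambda^\xi_\xi$ be the vertex. The unions over all $\xi$ give $\Lambda$ and $\Lambda_\gamma$. A cell created at stage $\xi$ is not in $\Lambda_{\xi+1}$, so the intersection is empty.

Now a locally finite partition of unity subordinate to $(U_\gamma)$ maps $W$ to the full simplicial complex on $\omega_n$. By induction on skeleta, map this complex to $\Lambda$ so that a simplex with least vertex $\gamma$ goes into $\Lambda_\gamma$. The composite sends $W\setminus U_\gamma$ into $\Lambda_\gamma$. Since $\Lambda$ is paracompact and has covering dimension at most $n+1$, the cover $(\Lambda\setminus\Lambda_\gamma)$ has a subordinate locally finite partition of unity of order at most $n+2$. Pull it back to $W$.
\end{proof}

\begin{lemma}\label{lem.vectors}
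Let $K$ be admissible. There are $n\ge0$, $c\in(0,1]$, decreasing seminorms $p_\gamma\le|\cdot|$ on $X$ for $\gamma<\omega_n$, and vectors $v_{\alpha,\gamma}$ in the unit ball of $K$ for $\alpha<\kappa$, $\gamma<\omega_n$, with the following properties.
\begin{enumerate}
\item Let $\alpha\neq\beta$. If $v$ is a convex combination of at most $n+2$ vectors $v_{\alpha,\gamma}$ with $\gamma\ge\gamma_0$, and $w$ is a linear combination of at most $n+2$ vectors $v_{\beta,\gamma}$, then $p_{\gamma_0}(v-w)\ge c$.
\item Either $\inf_\gamma p_\gamma=0$ on $X$, or else $\kappa=\aleph_n$ and $\inf_\gamma p_\gamma=\dist(\cdot,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\kappa=\aleph_n$, and let $(k_\xi)_{\xi<\omega_n}$ be dense in $K$. Recursively, let $K_\xi$ be the closed span of the $k_\zeta$ and $u_\zeta$ with $\zeta<\xi$. This is a proper subspace of $K$, so we can choose a unit vector $u_\xi\in K$ with $\dist(u_\xi,K_\xi)\ge1/2$. Put $p_\gamma=\dist(\cdot,K_\gamma)$ and $v_{\alpha,\gamma}=u_{\iota(\alpha,\gamma)}$, where $\iota:\omega_n\times\omega_n\to\omega_n$ is injective and $\iota(\alpha,\gamma)\ge\gamma$.

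Let $m=n+2$ and $t=p_{\gamma_0}(v-w)$. Modulo $K_{\gamma_0}$, the vector $v-w$ is a combination of at most $2m$ vectors $u_\xi$ with $\xi\ge\gamma_0$, and one coefficient is at least $1/m$. The last coefficient has modulus at most $2t$, and deleting that term leaves a vector of seminorm at most $3t$. Repeating this gives $1/m\le2\cdot3^{2m}t$.

In the remaining cases $\kappa$ is uncountable. It is enough to find a biorthogonal system $(v_\xi,e_\xi)_{\xi<\kappa}$, with unit vectors $v_\xi\in K$ and $|e_\xi|\le C$, such that $(e_\xi(x))\in c_0(\kappa)$ for all $x\in X$. Indeed, index it by $\kappa\times\omega$ and take
$$n=0,\qquad p_j=C^{-1}\sup_{\alpha<\kappa,\ k\ge j}|e_{\alpha,k}|,\qquad c=1/(2C).$$

In case (c), the identity $\ell^1(\kappa)\to\ell^2(\kappa)$ is $2$-summing, so it extends to $X$ \cite[Chapters 1 and 4]{DJT}. Its coordinates give the system.

In case (b), let $G\subset X$ be a set as in the definition of WLD, and proceed by recursion. Let $X_\xi$ be the closed span of the earlier vectors and of the points of $G$ at which some earlier functional is nonzero. Its density is less than $\kappa$. Since $K$ is WLD, the common kernel in $K$ of the earlier functionals has density $\kappa$. The unit sphere of this kernel contains a $3/4$-separated set of cardinality $\kappa$, and hence a vector $v_\xi$ at distance at least $1/4$ from $X_\xi$. Take $e_\xi$ vanishing on $X_\xi$, with $e_\xi(v_\xi)=1$ and $|e_\xi|\le4$. At each point of $G$ at most one $e_\xi$ is nonzero, which gives the $c_0$ condition.
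\end{proof}

\begin{proposition}\label{prop.room}
If $K$ is admissible and $\delta$ is small enough, depending only on $A$, then every open set $W\subset X$ satisfies (D).
\end{proposition}

\begin{proof}
Use lemma \ref{lem.vectors}, put $\eta=c/100$, and assume $a\delta\le\eta$. Given $\UU$, let
$$\eps(x)=\tfrac1{100}\min\Big(1,\ \sup_{U\in\UU}\dist(x,X\setminus U)\Big).$$
This function is positive on $W$ and is $\frac1{100}$-Lipschitz. For $x\in W$, the ball $B(x,10\eps(x))$ lies in a member of $\UU$.

\begin{claim}\label{cl.cover}
There is an increasing open cover $(U_\gamma)_{\gamma<\omega_n}$ of $W$ such that, for each $z\in W$, some neighborhood $V$ of $F(z)$ satisfies
$$p_\gamma(x-x')\le34\eta\,\eps(z)\quad\text{for all $\gamma$ and all } x,x'\in U_\gamma\cap B(z,3\eps(z))\cap F^{-1}(V).$$
\end{claim}

If $\inf p_\gamma=0$, take $U_\gamma=\{x\in W:p_\gamma(x)<\eta\eps(x)\}$.

Otherwise $\kappa=\aleph_n$. For each $k\geq 0$ put $t_k=\eta2^{-k}$, and take a locally finite open cover $\VV_k$ of $Y$ by sets of diameter at most $t_k/a$. The sets
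$$O=\{x\in W:\ 2^{-k-2}<\eps(x)<2^{-k+1},\ F(x)\in V\},\qquad k\ge 0,\ V\in\VV_k,$$
form a locally finite family in $W$. By lemma \ref{lem.graves}, the closure of such a set $O$ lies within $2t_k$ of a single fiber. Let $(z_\xi)_{\xi<\omega_n}$ be dense in that fiber. Since $\omega_n$ is regular, for each $\xi$ there is $\gamma(\xi)<\omega_n$ such that
$$p_{\gamma(\xi)}(z_\xi-z_\zeta)\le\dist(z_\xi-z_\zeta,K)+t_k\qquad\text{for all }\zeta\le\xi .$$
Let $O^\gamma$ be the union of the open balls $B(z_\xi,3t_k)$ with $\gamma(\xi)\le\gamma$. These sets increase and cover the closure of $O$, and
$$p_\gamma(x-x')\le\dist(x-x',K)+13t_k\qquad\text{for }x,x'\in O^\gamma .$$
Let $U_\gamma$ be the interior of the set of those $x\in W$ that lie in $O^\gamma$ for every $O$ containing $x$. By local finiteness the $U_\gamma$ cover $W$.

Given $z$, choose $k$ with $2^{-k-1}<\eps(z)\le2^{-k}$ and $V\in\VV_k$ containing $F(z)$. Points $x,x'$ as in the claim lie in the corresponding $O$, and so in $O^\gamma$. Also $\dist(x-x',K)\le t_k+6\eta\eps(z)$ by lemma \ref{lem.graves}. Since $t_k<2\eta\eps(z)$, the claim follows.

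Apply lemma \ref{lem.order} to $(U_\gamma)$ and define
$$w_\alpha(x)=\sum_\gamma\psi_\gamma(x)v_{\alpha,\gamma},\qquad f_\alpha(x)=r\big(x+\eps(x)w_\alpha(x),F(x)\big).$$
Since $w_\alpha(x)\in K$, we have $|f_\alpha(x)-x-\eps(x)w_\alpha(x)|\le2\eta\eps(x)$. So $f_\alpha$ maps $W$ into $W$, preserves $F$, and is $\UU$-close to the identity.

Let $z$ and $V$ be as in the claim. Suppose that $f_\alpha(x)$ and $f_\beta(x')$ both lie in $B(z,\eta\eps(z))\cap F^{-1}(V)$, with $\alpha\ne\beta$. Then $x,x'\in B(z,3\eps(z))\cap F^{-1}(V)$, and $\eps(x),\eps(x')$ lie between $\eps(z)/2$ and $2\eps(z)$. Let $\gamma$ and $\gamma'$ be the least indices with $\psi_\gamma(x)>0$ and $\psi_{\gamma'}(x')>0$. By symmetry assume $\gamma\ge\gamma'$, so that $x,x'\in U_\gamma$. Lemma \ref{lem.vectors} and claim \ref{cl.cover} give
$$\tfrac c2\,\eps(z)\le p_\gamma\big(\eps(x)w_\alpha(x)-\eps(x')w_\beta(x')\big)\le(34+2+8)\,\eta\,\eps(z),$$
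which contradicts $\eta=c/100$. Hence the images form a discrete family.
\end{proof}

\section{From homotopy equivalences to homeomorphisms:\\ Proof of theorem \ref{thm.top}}\label{sec.top}

The proof has four steps. First it is shown that maps into a roomy space can be approximated by closed embeddings whose images can be avoided. This is used to show that attaching cylinders to a roomy space does not change it, up to equivalences of arbitrarily small size. Next, one space is built that arises in this way from both $E$ and $E'$. Finally, the resulting equivalences are made to converge.

Everything in this section is over $B$. Two facts about a space $E\in\CC$ will be used.
\begin{enumerate}
\item[--] Its projection is open, because it has local sections through every point.
\item[--] For each pseudometric $\sigma$ on $E$ there is an open cover $\UU$ such that $\UU$-close maps into $E$ are joined by a homotopy with tracks of $\sigma$-diameter at most $1$, stationary where the maps agree.
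\end{enumerate}
For the second fact, let $\Delta$ be the diagonal of $E\times_BE$, and extend the obvious map on $(E\times_BE)\times\{0,1\}\cup\Delta\times I$ to a neighborhood.

\subsection{Closed embeddings}

A closed set $A\subset E$ is called avoidable if there is a map $J:E\times[0,\infty]\to E$ with $J(x,\infty)=x$ such that, for every continuous $k:E\to[0,\infty)$, the closure of $\{J(x,t):t\le k(x)\}$ misses $A$. The next lemma follows Toru\'nczyk's approximation scheme \cite{T}.

\begin{lemma}\label{lem.emb}
Let $P,E\in\CC$, with $E$ roomy, and let $\sigma$ be a pseudometric on $E$. Every map $P\to E$ is homotopic, with tracks of $\sigma$-diameter at most $1$, to a closed embedding with avoidable image.
\end{lemma}

\begin{proof}
We first reduce being a closed embedding to countably many conditions.

\begin{claim}\label{cl.families}
There are countably many discrete families of closed subsets of $P$, each of cardinality at most $\kappa$, such that any map $g:P\to E$ sending each of them to a discrete family is a closed embedding.
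\end{claim}

Fix a complete metric on $P$, and let $\pi:P\to B$ be the projection. Let $\bigcup_m\VV_m$ be a base of $B$ with each $\VV_m$ discrete. In each basic set $V\subset\pi(P)$ choose a point, and let $(z_{V,\alpha})_{\alpha<\kappa}$ be dense in the fiber over it. Since $\pi$ is open, for each $n$ the sets
$$U_{n,m,\alpha}=\bigcup_{V\in\VV_m,\ V\subset\pi(P)}\pi^{-1}(V)\cap B(z_{V,\alpha},1/n)$$
cover $P$. Fix $n$ and a locally finite partition of unity $(\psi_i)_{i<\kappa}$ subordinate to this cover. For a nonempty finite $S\subset\kappa$ and $j\ge1$ put
$$D_{S,j}=\Big\{\min_{i\in S}\psi_i\ge\frac1j+\sup_{i\notin S}\psi_i\Big\}.$$
Each family $\DD_{s,j}=\{D_{S,j}:|S|=s\}$ is discrete, and the interiors of all the $D_{S,j}$ cover $P$. So there is a continuous $\nu:P\to[1,\infty)$ such that each $z$ lies in a member of some $\DD_{s,j}$ with $s,j\le\nu(z)$. For every $n$, take the following families:
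\begin{enumerate}
\item[--] all the $\DD_{s,j}$;
\item[--] $\{\nu^{-1}[l,l+1]:l\text{ even}\}$ and $\{\nu^{-1}[l,l+1]:l\text{ odd}\}$;
\item[--] for each $s,j$, the pair formed by $\bigcup\DD_{s,j}$ and the closure of $P\setminus\bigcup\DD_{s,2j}$.
\end{enumerate}

Suppose that $g(z_k)$ converges, and fix $n$. Then $\nu(z_k)$ is bounded, so a subsequence lies in a single $D_{S,j}$, and hence in a single $U_{n,m,\alpha}$. Since $\pi(z_k)$ converges and $\VV_m$ is discrete, a tail of this subsequence has diameter at most $2/n$. A diagonal subsequence therefore converges, so $g$ is closed.

Let $z\ne z'$ lie in one fiber. Choose $n$ so that no $U_{n,m,\alpha}$ contains both, and let $z\in D_{S,j}$, with $|S|=s$. Either $z'$ lies in a different member of $\DD_{s,2j}$, or the pair above separates $z$ from $z'$. In both cases $g(z)\ne g(z')$, and the claim is proved.

By paracompactness, $E$ is covered by closed sets $C_m\subset W_m$, $m\in\mathbb N$, where each $W_m$ is a disjoint union of open sets satisfying (D). Then $W_m$ also satisfies (D). Let $P'=P\sqcup(E\times[0,\infty))$. To the families of claim \ref{cl.families} add the pairs $\{P,E\times[0,k]\}$, $k\in\mathbb N$. For one of these families $\DD=\{D_\alpha\}$ and one $m$, consider the following condition on a map $g:P'\to E$:
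\begin{equation}\label{eq.cond}
\text{each point of $C_m$ has a neighborhood that meets at most one $g(D_\alpha)$.}
\end{equation}

The condition is stable. If it holds for $g$, take a pseudometric on $E$ whose balls of radius $3$ centered in $C_m$ meet at most one $g(D_\alpha)$. Then it holds for all maps within distance $1$ of $g$.

It can also be achieved by a change that is as small as desired in any pseudometric. Take $\mu:E\to I$ equal to $1$ on $C_m$ and $0$ off $W_m$. Take $\chi:E\to I$ equal to $0$ on $\{\mu\le1/4\}$ and $1$ on $\{\mu\ge1/2\}$. Take $\chi_\alpha:P'\to I$ equal to $1$ on $D_\alpha$, whose supports form a discrete family inside some $P\sqcup(E\times[0,k])$. By (D) there are homotopies $H_\alpha$ from the inclusion of $W_m$ to maps whose images are discrete in $W_m$. Their tracks can be taken as small as desired, and such that $\mu$ varies by at most $1/4$ on each. Replace $g(z)$ by
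$$H_\alpha\big(g(z),\chi_\alpha(z)\chi(g(z))\big)$$
wherever the second argument is positive. If $z\in D_\alpha$ and its new image lies in $\{\mu>3/4\}$, then that argument equals $1$. So (\ref{eq.cond}) holds.

Now list all the conditions in a sequence. Let $g_0$ be the given map on $P$ and the projection on $E\times[0,\infty)$, and let $\sigma_0$ be a complete metric on $E$. Choose $g_i$ satisfying the $i$-th condition, with $\sigma_{i-1}(g_i,g_{i-1})\le2^{-i}$. Then choose $\sigma_i\ge\sigma_{i-1}$ so that this condition holds within $\sigma_i$-distance $1$ of $g_i$. The limit $g$ satisfies all the conditions, so $g|_P$ is a closed embedding. If $\sigma_0$ was chosen large enough, it is homotopic to $g_0|_P$ as required.

Each step changes the map only for bounded $t$. Therefore $J(x,t)=g(x,t)$ tends to $x$ uniformly as $t\to\infty$. Suppose that $J(x_i,t_i)\to x\in g(P)$ with $t_i\le k(x_i)$. The added pairs force $t_i\to\infty$. But then $x_i\to x$, so $k(x_i)$ is bounded, a contradiction. Hence $g(P)$ is avoidable.
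\end{proof}

\subsection{Expansions}

From now on $O(1)$ denotes a bound that does not depend on the spaces, maps or pseudometrics. Two rules follow directly from the definition of an equivalence.
\begin{enumerate}
\item[--] If $f$ has size $c$ for $\rho$, then its inverse has size $3c$ for $f^*\rho$.
\item[--] If moreover $f_1$ has size $c$ for $f^*\rho$, then $ff_1$ has size $4c$ for $\rho$.
\end{enumerate}

Let $P\in\CC$ and let $e:P\to S$ be a map. Denote by $S_e$ the space obtained by attaching $P\times I$ to $S$ along $(p,0)\sim e(p)$, with the quotient topology. As in simple homotopy theory, $S_e$ is called an expansion of $S$. The collapse $S_e\to S$, $(p,t)\mapsto e(p)$, is an equivalence of size $0$ for every pseudometric on $S$.

Let $f:S\to T$ and $e':P\to T$ be maps, and let $\Psi$ be a homotopy from $fe$ to $e'$. Define $[f,\Psi]:S_e\to T_{e'}$ as follows. It is $f$ on $S$ and the identity on $P\times[\frac12,1]$. It sends $\{p\}\times[0,\frac12]$ first along $\Psi(p,\cdot)$ and then along $\{p\}\times[0,\frac12]$.

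\begin{lemma}\label{lem.glue}
Let $\rho$ be a pseudometric on $T_{e'}$. Suppose that $f$ is an equivalence of size $O(1)$, and that the tracks of $\Psi$ and the segments $\{p\}\times[0,\frac12]$ have diameter $O(1)$. Then $[f,\Psi]$ is an equivalence of size $O(1)$, with an inverse and homotopies that fix $P\times[\frac12,1]$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemmas 3.6 and 3.7]{Mil}, with sizes recorded. Write $*$ for concatenation. Three rules hold, by homotopies that fix $P\times[\frac12,1]$.
\begin{enumerate}
\item[--] Reparametrization gives $[f_2,\Psi_2][f_1,\Psi_1]\simeq[f_2f_1,f_2\Psi_1*\Psi_2]$.
\item[--] A path followed by its reverse can be cancelled in the second entry.
\item[--] If $H$ is a homotopy from a self-map $f_0$ of $S$ to the identity, then $[f_0,He]\simeq\id$, through the maps $[H_t,He|_{[t,1]}]$.
\end{enumerate}
Let $g$ be the inverse of $f$, and let $H$ be the homotopy from $gf$ to the identity. Put $\hat f=[f,\Psi]$ and $\hat g=[g,(g\Psi)^{-1}*He]$. The rules give $\hat g\hat f\simeq\id$. The same construction applied to $\hat g$ gives $\tilde f=[f,\Psi']$ with $\tilde f\hat g\simeq\id$. Hence $\hat f\hat g\simeq\tilde f\hat g\hat f\hat g\simeq\tilde f\hat g\simeq\id$.

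Measure the position of a point of $S_e$ by its image under $\hat f$. Then $\hat f$, $\hat g$ and $\tilde f$ move points by $O(1)$. Each track above lies in a connected union of boundedly many of the given tracks and segments, moved by boundedly many of these maps. So it has diameter $O(1)$.
\end{proof}

The next lemma is an approximate counterpart of West's mapping cylinder theorem \cite{W}.

\begin{lemma}\label{lem.exp}
Let $E\in\CC$ be roomy. Let $T$ be obtained from $E$ by finitely many expansions, and let $b:T\to E$ be the composite collapse. For all pseudometrics $\rho$ on $T$ and $\tau$ on $E$, there is an equivalence $f:E\to T$ of size $1$ for $\rho$ with $\tau(bf,\id)\le1$.
\end{lemma}

\begin{proof}
Since $\rho$ and $\tau$ can be rescaled, bounds $O(1)$ suffice.

\smallskip\noindent{\em Step 1: $T=E\times\{0\}\cup A\times I$, where $A\in\CC$ is closed in $E$ and avoidable.}
The idea is to spread the interval $I$ over many thin shells around $A$.

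There is a homotopy $G:E\times I\to E$ from the identity, stationary on $A$, such that $G(\cdot,1)$ maps a neighborhood $O$ of $A$ into $A$. Take $\mu:E\to I$ with zero set $A$ and equal to $1$ off $O$. Str\o m's formula
$$R(x,s)=\begin{cases}(G(x,s/\mu(x)),0)&s<\mu(x),\\ (G(x,1),s-\mu(x))&s\ge\mu(x)\end{cases}$$
defines a retraction $R:E\times I\to T$. Put $\bar\rho=R^*\rho$. Choose a continuous $\nu:E\to[1,\infty)$ such that $\bar\rho((x,s),(x,s'))\le1$ whenever $|s-s'|\le1/\nu(x)$, and put
$$\sigma(x,x')=\max_s\bar\rho((x,s),(x',s))+|\nu(x)-\nu(x')|+\tau(x,x').$$
Call $s\nu(x)$ the height of $(x,s)$. Then
\begin{equation}\label{eq.height}
\bar\rho((x,s),(x',s'))\le1+2\sigma(x,x')+|s\nu(x)-s'\nu(x')| .
\end{equation}

Let $J$ show that $A$ is avoidable. We choose alternately continuous functions $\chi_n:E\to I$, equal to $1$ near $A$, and $k_n:E\to[0,\infty)$, with $k_{n+1}\ge k_n+1$. Writing $O_n=\{\chi_n>0\}$, we require:
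\begin{enumerate}
\item[--] $O_0\subset O$, and the tracks of $G$ that start in $O_0$ have $\sigma$-diameter at most $1$;
\item[--] if $t\ge k_n(x)$, then $\sigma(J(x,t),x)\le1$, and the values of $\chi_0+\dots+\chi_{n-1}$ at $x$ and $J(x,t)$ differ by at most $1$;
\item[--] $O_{n+1}\subset\{\chi_n=1\}$, $G(O_{n+1}\times I)\subset O_n$, and $O_{n+1}$ misses $\{J(x,t):t\le k_n(x)\}$.
\end{enumerate}
The function $\ell=\sum\chi_n:E\to[0,\infty]$ satisfies $\min(\ell,n)=\chi_0+\dots+\chi_{n-1}$. So it is continuous, and it is infinite on $A$. For $L=n+s$ with $s\in I$, put $J_L(x)=J(x,(1-s)k_n(x)+sk_{n+1}(x))$, and let $J_\infty=\id$. The requirements give
\begin{equation}\label{eq.depth}
|\ell(J_Lx)-\min(\ell(x),L)|\le3\quad(L<\infty),\qquad \ell(G(x,t))\ge\ell(x)-2 .
\end{equation}

Put $\bar x=G(x,\min(\ell(x),1))$, and define $f:E\to T$ and $g:T\to E$ by
$$f(x)=\Big(\bar x,\ \min\Big(1,\frac{(\ell(x)-1)_+}{\nu(\bar x)}\Big)\Big),\qquad g(x,s)=J_{s\nu(x)}(x).$$
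Clearly $\tau(bf,\id)\le1$. The height of $f(x)$ is within $2$ of $\lambda(x)=\min(\ell(x),\nu(x))$.

Let $(x,s)\in T$ have height $L$, and let $y=g(x,s)$. Either $L=0$ or $\ell(x)=\infty$. So $|\ell(y)-L|\le3$, and $f(y)$ has height $L+O(1)$. Join $f(y)$ to $(x,s)$ in $E\times I$ as follows. Move the second coordinate linearly. Move the first along $G$ from $\bar y$ to $y$, and then along $J_{L'}(x)$, $L\le L'\le\infty$. By (\ref{eq.height}), applying $R$ gives a homotopy $fg\simeq\id$ with tracks of diameter $O(1)$.

Now let $x\in E$, and let $L\le\ell(x)$ be the height of $f(x)$. Join $x$ to $gf(x)=J_L(\bar x)$, first along $J_{L'}(x)$, $\infty\ge L'\ge L$, and then along the image under $J_L$ of the track of $G$ from $x$ to $\bar x$. This path has $\sigma$-diameter $O(1)$. By (\ref{eq.depth}), $\ell$ stays between $L-5$ and $\ell(x)+3$ on it, so $\lambda$ stays within $O(1)$ of $\lambda(x)$. By (\ref{eq.height}), its image under $f$ has diameter $O(1)$. This gives the homotopy $gf\simeq\id$.

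\smallskip\noindent{\em Step 2: induction on the number of expansions.}
Suppose that the lemma holds for $T$. Consider an expansion $T_{e'}$, where $e':P\to T$, with composite collapse $b'$. We may assume that $\rho\ge b'^*\tau$. After reparametrizing $I$ continuously in $p$, we may also assume that each $\{p\}\times[0,\frac12]$ has diameter at most $1$.

Let $f:E\to T$ be given by the lemma, with inverse $g$. By lemma \ref{lem.emb}, $ge'$ is homotopic, with tracks of $f^*\rho$-diameter at most $1$, to a closed embedding $e$ with avoidable image. So there is a homotopy $\Psi$ from $fe$ to $e'$ with tracks of diameter at most $2$. By lemma \ref{lem.glue}, $\hat f=[f,\Psi]:E_e\to T_{e'}$ is an equivalence of size $O(1)$. Also $b'\hat f$ is within $\tau$-distance $O(1)$ of the collapse $E_e\to E$. Apply step 1 to $E_e$, with $\hat f^*\rho$ and $\tau$, and compose with $\hat f$.
\end{proof}

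\subsection{A common expansion}

The next construction is an Eilenberg swindle: an infinite row of pieces can be cancelled in two ways, which differ by a shift.

\begin{lemma}\label{lem.swindle}
Let $E,E'\in\CC$, and let $f:E\to E'$ be an equivalence of size $1$ for $d$. There is a space $T$ obtained both from $E$ and from $E'$ by finitely many expansions, whose collapses $b:T\to E$ and $b':T\to E'$ satisfy $d(b',fb)=O(1)$.
\end{lemma}

\begin{proof}
Let $Z=E'_f$, let $w:Z\to E'$ be the collapse, and identify $E$ with $E\times\{1\}\subset Z$. Thus $w|_E=f$. Apply lemma \ref{lem.glue} to $[f,{\rm const}]:E\times I\to Z$ and $w^*d$, and then slide $E\times I$ onto $E\times\{1\}$. This gives a homotopy $q_s:Z\to Z$ that fixes $E$, with $q_0=\id$, $q_1(Z)=E$, and tracks of $w^*d$-diameter $O(1)$.

Glue copies $Z_0,Z_1,\dots$ of $Z$ along $E$. For each $i\ge1$ attach a band $Z\times I\times I$ by the identifications
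$$(z,s,0)\sim q_s(z)\in Z_{i-1},\qquad (z,s,1)\sim q_{1-s}(z)\in Z_i,\qquad (x,s,t)\sim x\quad(x\in E).$$
Let $T$ be the resulting space. The edge $s=0$ of the $i$-th band is a cylinder attached to $E$, whose free end is $Z_{i-1}$. The edge $s=1$ is a cylinder attached to $E$, whose free end is $Z_i$.

So $T$ can be built in two ways. Starting from $E$, attach all the edges $s=0$, which creates all the $Z_i$, and then attach the bands along three sides. Starting from $Z_0$, which is an expansion of $E'$, attach all the edges $s=1$ and then the bands along three sides.

Each of these operations attaches countably many copies of $Z\times D$ along $Z\times D'\cup E\times D$, where $(D,D')\cong(I^k\times I,I^k\times\{0\})$. Such an operation consists of two expansions. The first attaches the copies of $E'\times D$ along $E'\times D'$. The second attaches the copies of $E\times I\times D$ along $E\times(I\times D'\cup\partial I\times D)$. It is an expansion because
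$$(I\times D,\ I\times D'\cup\partial I\times D)\cong(I^{k+1}\times I,\ I^{k+1}\times\{0\}).$$
Here we use that $\CC$ is closed under countable sums and under products with $I$. In each description, $T$ has the quotient topology from the same pieces.

Give the label $w(z)\in E'$ to a point $z\in Z_i$ and to a point $(z,s,t)$ of a band. The different labels of one point of $T$ are within $O(1)$ of each other. Each of the at most five collapses moves a point inside a set $\{p\}\times(\text{cube})$, with $p$ in $E$ or $E'$, and all the points of such a set share a label. So both $b'$ and $fb$ send a point to within $O(1)$ of its labels.
\end{proof}

\begin{corollary}\label{cor.improve}
There is an absolute constant $C_1$ with the following property. In the setting of lemma \ref{lem.swindle}, if $E$ is roomy, then for every pseudometric $\rho$ on $E'$ there is an equivalence $f':E\to E'$ of size $1$ for $\rho$ with $d(f',f)\le C_1$.
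\end{corollary}

\begin{proof}
Apply lemma \ref{lem.exp} to $T$ with the pseudometrics $4b'^*\rho$ and $f^*d$, and compose with $b'$.
\end{proof}

\subsection{Passing to the limit}

The last step is an approximate intertwining, as in Elliott's work on $C^*$-algebras \cite{El}.

\medskip\noindent{\em Proof of theorem \ref{thm.top}:}
Let $(E_n,d_n)$ be $E$ for even $n$ and $E'$ for odd $n$, each with a fixed complete metric, where $d_1\ge d$. We construct equivalences $f_n:E_n\to E_{n+1}$ of size $1$ for pseudometrics $\rho_n\ge2^nd_{n+1}$.

Take $\rho_0=d_1$. Corollary \ref{cor.improve} gives $f_0$ with $d(f_0,f)\le C_1$. Given $f_n$, put
$$\rho_{n+1}=2^{n+1}(d_n+f_n^*d_{n+1}).$$
The inverse of $f_n$ has size $3$ for $f_n^*\rho_n$. Applying the corollary to it gives $f_{n+1}$, of size $1$ for $\rho_{n+1}$, with
$$\rho_n(f_nf_{n+1},\id)\le C_2:=3C_1+1 .$$
Comparing both $f_{n+2}$ and $f_n$ with $f_nf_{n+1}f_{n+2}$ gives
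$$d_{n+1}(f_{n+2},f_n)\le C_22^{-n}+C_22^{-n-1}.$$
So $f_{2n}$ and $f_{2n+1}$ converge uniformly to maps $h$ and $h'$ over $B$. Since $f_nf_{n+1}\to\id$, these maps are inverse to each other. Finally $d(h,f)\le C_1+2C_2$.
\qed

\section{Linearization at a regular point: Proof of theorem \ref{thm.loc}}

The strategy is to apply theorem \ref{thm.top} to the complement of the origin, with a pseudometric whose unit ball at $x$ has radius $o(|x|)$.

\medskip\noindent{\em Proof of theorem \ref{thm.loc}:}
Compose $F-A$ with the radial retraction onto a small ball, which is $2$-Lipschitz. We may then assume that $F=A+\varphi$ on all of $X$, where $\varphi(x)=o(|x|)$ and $\Lip\varphi\le\delta$, with $\delta>0$ as small as desired. Let $E$ and $E'$ be $X\setminus\{0\}$, regarded as a space over $Y$ by means of $A$ and of $F$ respectively. By lemma \ref{lem.graves} and proposition \ref{prop.room}, both are roomy members of $\CC$.

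Let $r_A$ and $r_F$ be the maps of lemma \ref{lem.graves}, and put
$$f(x)=r_F(x,Ax),\qquad g(x)=r_A(x,F(x)).$$
Both move $x$ by at most $2a|\varphi(x)|$. Join $gf$ and $fg$ to the identity by straight lines, corrected with $r_A$ and $r_F$. The tracks that start at $x$, and their images under $f$, stay within
$$\theta(x)=40a|\varphi(x)|+a\delta\min(|x|,|x|^2)$$
of $x$. Put $L=6C_0+4$, and take $\delta$ so small that $\Lip\theta\le1/(2L)$. Then $\theta(x)\le|x|/(2L)$, so these tracks avoid $0$. Define
$$b_z(x)=\Big(L-\frac{|x-z|}{\theta(z)}\Big)_+,\qquad d(x,x')=\sup_{z\ne0}|b_z(x)-b_z(x')| .$$
Suppose that $|x-x'|\le\theta(x)$. If $b_z(x)$ or $b_z(x')$ is positive, then $\theta(z)\ge\theta(x)/3$. Hence $d(x,x')\le3|x-x'|/\theta(x)$. So $d$ is continuous, and $f:E\to E'$ is an equivalence of size $6$ for $d$.

Theorem \ref{thm.top} gives a homeomorphism $h$ of $X\setminus\{0\}$ with $Fh=A$ and $d(h(x),x)\le6C_0+3<L$. Then $b_x(h(x))>0$, that is,
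$$|h(x)-x|<L\theta(x)\le|x|/2 .$$
So $h$ extends to a homeomorphism of $X$ that fixes $0$, and $h(x)-x=o(|x|)$.
\qed

\section{Fibrations are bundles: Proof of theorem \ref{thm.fib}}\label{sec.fib}

Let $F:M\to N$ be regular with admissible kernels, with $M$ connected. If two surjective operators are close enough, lemma \ref{lem.graves} applies to each as a perturbation of the other. Therefore $\kappa=\dens\ker DF(x)$ is locally constant, and so constant.

Identify a chart of $N$ with an open convex set $V\subset Y$, and regard $E=F^{-1}(V)$ as a space over $V$.

\begin{lemma}\label{lem.manifold}
The space $E$ is roomy, and each of its components whose fibers are connected belongs to $\CC$. If $Z$ is a fiber and $E$ is fiber homotopy equivalent to $V\times Z$, then $E$ is homeomorphic to $V\times Z$ over $V$.
\end{lemma}

\begin{proof}
In a small chart around any point, $F$ agrees with a map $A+\varphi$ to which proposition \ref{prop.room} applies. So $E$ is roomy. As a metrizable Banach manifold, $E$ is completely metrizable and is an absolute neighborhood retract \cite{P}.

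Cover $E$ by such charts, and let $r_i$ be the maps of lemma \ref{lem.graves}. Take functions $\chi_i:E\to I$ supported in the charts, with locally finite supports, such that the interiors of the sets $\{\chi_i=1\}$ cover $E$. For $y$ near $F(x)$, apply to $x$ the maps
$$x\longmapsto r_i\big(x,\ F(x)+\chi_i(x)(y-F(x))\big)$$
in a fixed well-order of the indices. Each is the identity where $\chi_i=0$. Near a point of the graph of $F$, only finitely many of them act. One of these reaches $F^{-1}(y)$, and the later ones do not move the point.

This defines a continuous $r(x,y)\in F^{-1}(y)$ on a neighborhood of the graph, with $r(x,F(x))=x$. Extending a map into $E$ and then correcting it with $r$ proves the extension property over $V$. The fibers locally have density at most $\kappa$, and a connected metrizable space with this property has density at most $\kappa$. This proves the first assertion.

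By theorem \ref{thm.loc}, $Z$ is a metrizable manifold modelled on the kernels. So $V\times Z$ is completely metrizable and has the extension property. By the Bartle--Graves theorem, it is locally homeomorphic over $V$ to open sets in the domains of the linear maps $DF(x)$. Hence it is roomy.

A fiber homotopy equivalence matches the components of $E$ with those of $V\times Z$, and all these components have connected fibers. Apply theorem \ref{thm.top}, with $d=0$, to each pair.
\end{proof}

\noindent{\em Proof of theorem \ref{thm.fib}:}
A fiber bundle over a paracompact base is a Hurewicz fibration. Conversely, a Hurewicz fibration is fiber homotopy trivial over the contractible set $V$, so lemma \ref{lem.manifold} applies.
\qed

\section{Strong submersions: Proof of theorems \ref{thm.ehr} and \ref{thm.had}}

By lemma \ref{lem.manifold}, only a fiber homotopy equivalence is needed. It is given by an approximate Newton flow, which requires no complement.

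\medskip\noindent{\em Proof of theorem \ref{thm.ehr}:}
Identify a neighborhood of a given point of $N$ with the open unit ball $V\subset Y$, in such a way that the closed balls around $0$ of radius less than $1$ are closed in $N$. Since $F$ is a strong submersion, the neighborhood can be chosen so that $\sur(DF(x))>1/a$ on $E=F^{-1}(V)$ for some $a>0$. Here the norm of $Y$ is used in the target.

Put $\eta(y)=(1-|y|)/4$. On $\{(x,y)\in E\times V:F(x)\ne y\}$ there is a locally Lipschitz field $\xi(x,y)\in T_xM$ such that
$$|\xi|<a|y-F(x)|,\qquad |DF(x)\xi-(y-F(x))|<\eta(y)|y-F(x)| .$$
Indeed, these conditions can be met at each point, and they are open and convex in $\xi$. So fields that are constant in charts can be patched with a locally Lipschitz partition of unity.

Fix $y$, and let $x(t)$ solve $\dot x=\xi(x,y)$. Then $u=F(x(t))-y$ satisfies $|\dot u+u|\le\eta(y)|u|$. Variation of constants and Gronwall's inequality give
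$$e^{-2t}|u(0)|\le|u(t)|\le e^{-t/2}|u(0)|,\qquad |F(x(t))|\le\max\Big(|F(x(0))|,\frac{1+|y|}2\Big)<1 .$$
In particular, the length of the curve after time $t$ is at most $2ae^{-t/2}|u(0)|$. Since $M$ is complete, the solution exists for all $t\ge0$ and converges to a point of $F^{-1}(y)$. The same bound shows that the flow extends continuously to $t=\infty$, and to the graph of $F$, where it is stationary.

So the graph of $F$ is a deformation retract of $E\times V$ over $V$. In particular, $Z=F^{-1}(0)$ is a deformation retract of $E$. Therefore $E$ is fiber homotopy equivalent to $V\times Z$, and lemma \ref{lem.manifold} gives a trivialization over $V$. Since $N$ is connected, all the fibers are homeomorphic.
\qed

\medskip\noindent{\em Proof of theorem \ref{thm.had}:}
Let $m(s)$ be the integrand, which is positive and nonincreasing, and put $w(s)=\int_s^{s+1}m$. Then $w$ is continuous, $0<w\le m$ and $\int_0^\infty w=\infty$. So $X$ is complete for the Finsler norm $w(|x|)|v|$, and $\sur(DF)\ge1$ in this norm.

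Run the previous flow with $V=Y$ and $\eta=1/4$. It shows that $X$, as a space over $Y$ by means of $F$, is fiber homotopy equivalent to $Y\times X$. In particular its fibers are contractible, so it is a roomy member of $\CC$ by lemma \ref{lem.manifold}. The same holds for $DF(0)$ in place of $F$. Theorem \ref{thm.top}, with $d=0$, gives $h$.
\qed

\section{Questions}

Apart from infinite dimensionality, admissibility was used only to prove proposition \ref{prop.room}. The constant $c$ obtained there for kernels of density $\aleph_n$ tends to zero as $n$ grows, and for that reason the argument for general spaces stops at $\aleph_\omega$.

\begin{question}
Does proposition \ref{prop.room} hold for every infinite dimensional kernel?
\end{question}

A positive answer would extend theorems \ref{thm.ehr}--\ref{thm.loc} to all such kernels, with the same proofs.

In example 1, the optimal bound on the perturbation is reached because a $C^1$ map is locally as close to a linear one as desired.

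\begin{question}
Let $A$ be onto with admissible kernel, and let $\varphi$ be merely Lipschitz, with $\Lip\varphi<\sur(A)$. Is there a homeomorphism $h$ with $(A+\varphi)\circ h=A$?
\end{question}

\end{document}
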